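\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,urlcolor=cyan,citecolor=blue}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\scrR{\mathscr{R}}
\def\scrW{\mathscr{W}}
\def\scrZ{\mathscr{Z}}
\def\TPL{\mathcal{TP}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[Anti-commuting varieties via companion matrices]{Anti-commuting varieties\\ via companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Wang which determines the irreducible components of the variety of anti-commuting pairs of $n\times n$ matrices, together with their dimensions. The proof is an induction on $n$ in which the only explicit deformation is that of one companion matrix. It uses no invariant theory, and it works over every algebraically closed field of characteristic different from $2$, as Chen and Wang expected.
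\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The anti-commuting varieties}

Throughout, $K$ is an algebraically closed field of characteristic different from $2$. By a classical theorem \cite{MT55, Ger61}, the commuting pairs in $M_n(K)$ form an irreducible variety. Chen and Wang \cite{CW20} studied its skew analogue
\[
\scrZ_n=\{(A,B)\in M_n(K)\times M_n(K)\mid AB+BA=0\},
\]
on which $G=GL_n(K)$ acts by simultaneous conjugation, and they found its irreducible components for $K=\bbC$. Chen and Lu \cite{CL19} then treated the equation $AB=qBA$ in characteristic zero, and Huang \cite{Hu22} counted its solutions over finite fields.

\subsection{The goal}

Our goal is a short and self-contained proof of the theorem of Chen and Wang. The main difficulty is to show that the proposed components cover $\scrZ_n$. The two earlier proofs known to us \cite{CW20, CL19} do this by running through all Jordan forms of $A$ and describing all the possible $B$. In \cite{CW20}, invertible $A$ require a simultaneous deformation of all Jordan blocks, and nilpotent $A$ require the Jordan form of a generic $B$. A second difficulty is to exclude inclusions among the proposed components. For this, \cite{CW20} uses GIT quotients, and \cite{CL19} uses the $\mathrm{Ext}^1$ criterion of Crawley-Boevey and Schr\"oer \cite{CBS02}. None of these steps is needed below.

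\subsection{The main results}
\label{subsec:main}

We recall the definitions from \cite{CW20}. Let
\[
\TPL_n=\{(p,m,r)\in\bbZ_{\ge 0}^3\mid 2p+m+r=n\}.
\]
For $(p,m,r)\in\TPL_n$ and $a\in K^{p+m}$, put
\begin{equation}
\label{eq:A}
A(a)=\diag(a_1,-a_1,\dots,a_p,-a_p,a_{p+1},\dots,a_{p+m},\underbrace{0,\dots,0}_r).
\end{equation}
Let $T\subseteq K^{p+m}$ be the dense open set on which $a_1^2,\dots,a_{p+m}^2$ are nonzero and distinct. Let $\scrZ^\circ_{p,m,r}$ be the set of $(A,B)\in\scrZ_n$ such that $A$ is similar to $A(a)$ for some $a\in T$, and let $\scrZ_{p,m,r}$ be its Zariski closure.

\begin{thm}[Theorem~\ref{thm:main}]
\label{thm:1}
The varieties $\scrZ_{p,m,r}$, for $(p,m,r)\in\TPL_n$, are pairwise distinct, and they are exactly the irreducible components of $\scrZ_n$. The dimension of $\scrZ_{p,m,r}$ is $n^2+p$.
\end{thm}

For $K=\bbC$ this is \cite[Theorem~1.1]{CW20}. Its extension to $K$, by an argument free of GIT, was anticipated in \cite[\S1.4]{CW20}. The result on GIT quotients \cite[Theorem~1.2]{CW20}, which was a step in the original proof, is now a quick consequence.

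\begin{thm}[Theorem~\ref{thm:GIT}]
\label{thm:2}
In characteristic zero, the irreducible components of $\scrZ_n/\!/G$ are the varieties $\scrZ_{p,m,r}/\!/G$, and all of them have dimension $n$.
\end{thm}

\subsection{The method}

Two observations account for the simplification. The first is that, by induction and the symmetry between $A$ and $B$, one may assume that $A$ is similar to $-A$. Then $A$ is a direct sum of companion matrices of even or odd polynomials. If there are several summands, a generic $B$ makes the pair decomposable, and induction applies again. If there is only one, it suffices to move the roots of the polynomial.

The second observation is that the generic ranks of $\chi_A(-A)$ and $B$ on $\scrZ_{p,m,r}$ are $m$ and $n-m$, where $\chi_A$ is the characteristic polynomial of $A$. Neither rank can increase under specialization, and this excludes inclusions.

Several ingredients come from earlier work. Splitting a pair along generalized eigenspaces, moving $B$ in a linear space with $A$ fixed, and deforming a cyclic $A$ while keeping the polynomial which expresses $B$ are standard devices for commuting varieties; see \cite{MT55, Ri79, Gu92}. Lemma~\ref{lem:parity} is in \cite[\S3]{Hu22}, where it serves to count points. The direct sum and symmetry properties in Corollary~\ref{cor:sum}, their use in reduction arguments, and the bound on the rank of $B$ are due to \cite{CW20}. Components are described through direct sums in \cite{CL19}, and the normal form in Lemma~\ref{lem:split} is Turdibaev's refinement of the one in \cite{CW20}; see \cite[(2.1)]{TU26}. We prove all of these statements here. The main facts quoted in the proof of Theorem~\ref{thm:1} are the Jordan and rational canonical forms and the theorem on dimensions of fibers.

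\subsection{The organization}

Section~\ref{sec:matrices} contains the linear algebra that we need. The irreducibility, the dimension and two formal properties of $\scrZ_{p,m,r}$ are obtained in Section~\ref{sec:irred}. The induction is carried out in Section~\ref{sec:cover}. In Section~\ref{sec:comp} we exclude inclusions and deduce Theorems~\ref{thm:1} and~\ref{thm:2}.

\section{Matrices anti-commuting with diagonal and companion matrices}
\label{sec:matrices}

In this section, we compute the vector space
\[
\scrR_A=\{B\mid AB+BA=0\}
\]
for two kinds of square matrices $A$.

\subsection{Diagonal matrices}

If $A=\diag(\alpha_1,\dots,\alpha_n)$ and $B=(b_{ij})$, then $AB+BA$ has entries $(\alpha_i+\alpha_j)b_{ij}$. Hence the space $L=\scrR_{A(a)}$ is the same for all $a\in T$. It consists of the matrices
\begin{equation}
\label{eq:L}
B=\diag\Big(\begin{bmatrix}0&b_1\\c_1&0\end{bmatrix},\dots,
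\begin{bmatrix}0&b_p\\c_p&0\end{bmatrix},\underbrace{0,\dots,0}_m,D\Big),
\end{equation}
with $b_i,c_i\in K$ and $D\in M_r(K)$. In particular, $\dim L=2p+r^2$.

\subsection{Companion matrices}

Let $f\in K[t]$ be monic of degree $d\ge1$. Its companion matrix $C_f$ is the matrix of multiplication by $t$ on $K[t]/(f)$ in the basis $1,t,\dots,t^{d-1}$. Put
\[
S_d=\diag\big(1,-1,\dots,(-1)^{d-1}\big).
\]
As usual, $f$ is called even or odd if $f(-t)=\pm f(t)$.

\begin{lem}
\label{lem:companion}
If $f$ is even or odd, then $\scrR_{C_f}=\{u(C_f)S_d\mid u\in K[t]\}$.
\end{lem}

\begin{proof}
The substitution $t\mapsto -t$ preserves the ideal $(f)$. It induces an involution of $K[t]/(f)$, which has matrix $S_d$ and anti-commutes with $C_f$. So $B\in\scrR_{C_f}$ if and only if $BS_d$ commutes with $C_f$. This says that $BS_d$ is an endomorphism of the $K[t]$-module $K[t]/(f)$, that is, multiplication by a polynomial $u$.
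\end{proof}

\begin{lem}
\label{lem:parity}
If $A$ is similar to $-A$, then $A$ is similar to $\diag(C_{f_1},\dots,C_{f_k})$, where each $f_i$ is even or odd.
\end{lem}

\begin{proof}
By the rational canonical form, $A$ is similar to $\diag(C_{f_1},\dots,C_{f_k})$ for a unique chain $f_1\mid\dots\mid f_k$ of monic nonconstant polynomials. The matrix $-C_f$ is cyclic with characteristic polynomial $f^*(t)=(-1)^{\deg f}f(-t)$, so it is similar to $C_{f^*}$. Hence the chain of $-A$ is $f_1^*\mid\dots\mid f_k^*$, and uniqueness gives $f_i^*=f_i$ for all $i$.
\end{proof}

\section{Basic properties of the variety $\scrZ_{p,m,r}$}
\label{sec:irred}

In this section, we read off from \eqref{eq:L} the properties of a single variety $\scrZ_{p,m,r}$.

\subsection{Irreducibility and dimension}

The set $\scrZ^\circ_{p,m,r}$ is the image of the morphism
\[
\phi:G\times T\times L\longrightarrow\scrZ_n,\qquad (g,a,B)\mapsto\big(gA(a)g^{-1},gBg^{-1}\big).
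\]

\begin{prop}
\label{prop:dim}
The variety $\scrZ_{p,m,r}$ is irreducible of dimension $n^2+p$.
\end{prop}

\begin{proof}
It is irreducible because $G\times T\times L$ is. The fiber of $\phi$ over $(A,B)\in\scrZ^\circ_{p,m,r}$ is isomorphic to $\{(g,a)\in G\times T\mid gA(a)g^{-1}=A\}$, since the third coordinate must be $g^{-1}Bg$, which does lie in $L$. Only finitely many $a$ occur here. For each of them, $g$ runs over a coset of the centralizer $(K^*)^{2p+m}\times GL_r(K)$ of $A(a)$. Therefore
\[
\dim\scrZ_{p,m,r}=n^2+(p+m)+(2p+r^2)-(2p+m+r^2)=n^2+p.\qedhere
\]
\end{proof}

\subsection{Direct sums and symmetry}

We write $(A,B)\oplus(A',B')$ for the pair $\big(\diag(A,A'),\diag(B,B')\big)$. Let
\[
X=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad Y=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
We call a pair \emph{split of type $(p,m,r)$} if it is conjugate to
\begin{equation}
\label{eq:split}
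\bigoplus_{i=1}^p(a_iX,b_iY)\;\oplus\;\bigoplus_{i=1}^m(a_{p+i},0)\;\oplus\;\bigoplus_{i=1}^r(0,b_{p+i})
\end{equation}
for some $a\in K^{p+m}$ and $b\in K^{p+r}$. No condition is imposed on these scalars.

\begin{lem}
\label{lem:split}
The split pairs of type $(p,m,r)$ form a dense subset of $\scrZ_{p,m,r}$.
\end{lem}

\begin{proof}
The pair \eqref{eq:split} lies in the closed $G$-stable set $\scrZ_{p,m,r}$ for all $a\in T$, and hence for all $a\in K^{p+m}$.

Let $L'\subseteq L$ be the dense set of matrices \eqref{eq:L} with all $b_ic_i\ne0$ and with $D$ diagonalizable. For $B\in L'$, conjugation by $\diag(\sqrt{c_i/b_i},1)$ fixes $X$ and turns the $i$th $2\times2$ block of $B$ into a multiple of $Y$. Diagonalizing $D$ does not change $A(a)$ either. So the dense subset $\phi(G\times T\times L')$ of $\scrZ_{p,m,r}$ consists of split pairs.
\end{proof}

\begin{cor}
\label{cor:sum}
Let $(A,B)\in\scrZ_{p,m,r}$ and $(A',B')\in\scrZ_{p',m',r'}$. Then
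\begin{enumerate}
\item $(A,B)\oplus(A',B')\in\scrZ_{p+p',m+m',r+r'}$;
\item $(B,A)\in\scrZ_{p,r,m}$.
\end{enumerate}
\end{cor}

\begin{proof}
Both operations are morphisms, so by Lemma~\ref{lem:split} it is enough to consider split pairs. For these, (1) is a reordering of summands. Part (2) holds because $X+Y$ is invertible (its square is $2I$) and conjugation by it interchanges $X$ and $Y$.
\end{proof}

\section{Every anti-commuting pair lies in some $\scrZ_{p,m,r}$}
\label{sec:cover}

In this section, we show that the closed $G$-stable set
\[
\scrW_n=\bigcup_{(p,m,r)\in\TPL_n}\scrZ_{p,m,r}
\]
is all of $\scrZ_n$.

\subsection{The case of a companion matrix}

\begin{lem}
\label{lem:cyclic}
Let $f$ be monic, even or odd, of degree $n=2p+r$ with $r\in\{0,1\}$. Then $(C_f,B)\in\scrZ_{p,0,r}$ for every $B\in\scrR_{C_f}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:companion}, $B=u(C_f)S_n$ for some polynomial $u$, which we fix. For $a\in K^p$, put
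\[
h_a=t^r(t^2-a_1^2)\cdots(t^2-a_p^2).
\]
These are exactly the monic even or odd polynomials of degree $n$. By Lemma~\ref{lem:companion} again, we have a morphism
\[
K^p\longrightarrow\scrZ_n,\qquad a\mapsto\big(C_{h_a},\,u(C_{h_a})S_n\big),
\]
and its image contains $(C_f,B)$. If the $a_i^2$ are nonzero and distinct, then $h_a$ has $n$ distinct roots, so $C_{h_a}$ is similar to the matrix \eqref{eq:A} with $m=0$. Thus a dense subset of $K^p$ is mapped into $\scrZ^\circ_{p,0,r}$, and the whole image lies in $\scrZ_{p,0,r}$.
\end{proof}

\subsection{The general case}

\begin{prop}
\label{prop:cover}
For every $n\ge1$, we have $\scrZ_n=\scrW_n$.
\end{prop}

\begin{proof}
We use induction on $n$. The induction hypothesis enters only through the following statement, which is vacuous for $n=1$.

\vspace{2mm}
\noindent{\bf Claim.} If $(A,B)\in\scrZ_n$ and $B^2$ has at least two distinct eigenvalues, then $(A,B)\in\scrW_n$.
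\vspace{2mm}

Indeed, $B^2$ commutes with $A$ and $B$, so its generalized eigenspaces are stable under both. Hence $(A,B)$ is conjugate to a direct sum of smaller anti-commuting pairs. The Claim follows from the induction hypothesis and Corollary~\ref{cor:sum}(1).

Now let $(A,B)\in\scrZ_n$. By the Claim we may suppose that $B^2$ has only one eigenvalue, so that $B$ is invertible or nilpotent. If $B$ is invertible, then $BAB^{-1}=-A$. If $B$ is nilpotent, then $B$ and $-B$ have the same Jordan form. In both cases, one of the two matrices is similar to its negative. By Corollary~\ref{cor:sum}(2), $\scrW_n$ is stable under interchanging the two matrices. So it suffices to prove that
\[
\{A\}\times\scrR_A\subseteq\scrW_n\quad\text{whenever $A$ is similar to $-A$}.
\]

By Lemma~\ref{lem:parity} we may take $A=\diag(C_{f_1},\dots,C_{f_k})$ with each $f_i$ even or odd. The case $k=1$ is Lemma~\ref{lem:cyclic}. For $k\ge2$, consider
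\[
U=\{B\in\scrR_A\mid B^2\text{ has at least two distinct eigenvalues}\}.
\]
This set is open in $\scrR_A$, since a matrix $M$ has only one eigenvalue if and only if $M\otimes I-I\otimes M$ is nilpotent. It is nonempty, since $\diag(S_{\deg f_1},0,\dots,0)$ anti-commutes with $A$ and its square has the eigenvalues $1$ and $0$. Hence $U$ is dense in the vector space $\scrR_A$. The closed set $\scrW_n$ contains $\{A\}\times U$ by the Claim, and so it contains $\{A\}\times\scrR_A$.
\end{proof}

\section{The components of $\scrZ_n$ and of $\scrZ_n/\!/GL_n$}
\label{sec:comp}

In this section, we separate the varieties $\scrZ_{p,m,r}$ by two rank functions and complete the proofs of the main results.

\subsection{The components of $\scrZ_n$}

\begin{prop}
\label{prop:distinct}
Let $(p,m,r),(p',m',r')\in\TPL_n$. If $\scrZ_{p,m,r}\subseteq\scrZ_{p',m',r'}$, then $(p,m,r)=(p',m',r')$.
\end{prop}

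\begin{proof}
Let $A=A(a)$ with $a\in T$. The matrix $\chi_A(-A)$ is diagonal, with an entry $\chi_A(-\alpha)$ for each diagonal entry $\alpha$ of $A$. This entry is nonzero exactly when $-\alpha$ is not an eigenvalue of $A$, that is, when $\alpha$ is one of $a_{p+1},\dots,a_{p+m}$. So $\chi_A(-A)$ has rank $m$. On the other hand, the largest rank of a matrix \eqref{eq:L} is $2p+r=n-m$.

The entries of $\chi_A(-A)$ are polynomials in those of $A$, and an upper bound on the rank is a closed condition. Passing to conjugates and then to the closure, we obtain
\[
\max_{(A,B)\in\scrZ_{p,m,r}}\rank\chi_A(-A)=m,\qquad
\max_{(A,B)\in\scrZ_{p,m,r}}\rank B=n-m.
\]
The inclusion therefore gives $m\le m'$ and $n-m\le n-m'$, so $m=m'$. By Corollary~\ref{cor:sum}(2) we also have $\scrZ_{p,r,m}\subseteq\scrZ_{p',r',m'}$, so $r=r'$ in the same way. Then $p=p'$.
\end{proof}

\begin{thm}
\label{thm:main}
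The varieties $\scrZ_{p,m,r}$, for $(p,m,r)\in\TPL_n$, are pairwise distinct, and they are exactly the irreducible components of $\scrZ_n$. The dimension of $\scrZ_{p,m,r}$ is $n^2+p$.
\end{thm}

\begin{proof}
These finitely many closed sets are irreducible of the stated dimensions by Proposition~\ref{prop:dim}. They cover $\scrZ_n$ by Proposition~\ref{prop:cover}, and none of them contains another by Proposition~\ref{prop:distinct}.
\end{proof}

In particular, $\scrZ_n$ has $\sum_{0\le p\le n/2}(n-2p+1)$ components. This sum equals $(k+1)^2$ for $n=2k$ and $k(k+1)$ for $n=2k-1$.

\subsection{The components of the GIT quotient}

Assume now that $K$ has characteristic zero, and let $\pi:\scrZ_n\to\scrZ_n/\!/G$ be the quotient map. We use the standard fact that $\pi$ is surjective and maps each closed $G$-stable subset $V$ onto a closed subvariety, which is identified with $V/\!/G$; see \cite[Chapter~1, \S2]{MFK94}.

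\begin{thm}
\label{thm:GIT}
The varieties $\scrZ_{p,m,r}/\!/G$, for $(p,m,r)\in\TPL_n$, are pairwise distinct, and they are exactly the irreducible components of $\scrZ_n/\!/G$. All of them have dimension $n$.
\end{thm}

\begin{proof}
The closed irreducible sets $\pi(\scrZ_{p,m,r})$ cover $\scrZ_n/\!/G$ by Theorem~\ref{thm:main}. The coefficients of $\chi_A$ and $\chi_B$ are invariant, so they are functions on $\scrZ_n/\!/G$.

Applying $\pi$ to the pairs \eqref{eq:split} gives a morphism from $K^{p+m}\times K^{p+r}=K^n$ to $\pi(\scrZ_{p,m,r})$. It is dominant by Lemma~\ref{lem:split}. Its fibers are finite, because each $a_i$ is a root of $\chi_A$ and each $b_i$ is a root of $\chi_B$. Hence $\dim\pi(\scrZ_{p,m,r})=n$.

At a general point of $\pi(\scrZ_{p,m,r})$, the multiplicity of $0$ as a root is $r$ for $\chi_A$ and $m$ for $\chi_B$. So these sets are pairwise distinct. Since they have the same dimension, none of them contains another.
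\end{proof}

\end{document}
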